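\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\Str{\operatorname{Str}}
\newcommand\str{\operatorname{str}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\ch{\operatorname{ch}}
\newcommand\supp{\operatorname{supp}}
\newcommand\wm{\widehat M}
\newcommand\Om{\widehat\Omega}
\newcommand\Oab{\overline\Omega}
\newcommand\bA{\mathbb A}
\newcommand\bB{\mathbb B}
\newcommand\cL{\mathcal L}
\newcommand\cK{\mathcal K}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cS{\mathcal S}
\newcommand\cR{\mathcal R}
\newcommand\bd{\mathbf d}
\newcommand\bg{\mathbf g}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of the higher APS index formula]
{Equivariant fibrations, eta invariants and a short proof of the
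higher index formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a virtually nilpotent group and let $\wm\to T$ be a
$\Gamma$-equivariant fibration by even dimensional manifolds with
boundary. For an equivariant Dirac family with invertible boundary
family, Leichtnam and Piazza have expressed the Chern character of the
index class as a local term minus half of a higher eta invariant. We
give a short proof of their formula, which uses no pseudodifferential
calculus. The boundary enters through one Stokes formula. The index
class is related to the heat operator by a conditional supertrace and
the Jacobi identity.
\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction and main results}}

The Atiyah--Patodi--Singer theorem has a version for the groupoid
$T\rtimes\Gamma$ of a discrete group acting on a closed manifold. It
concerns an equivariant family $D$ of Dirac operators on a fibration
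$Z\to\wm\to T$, where $\wm/\Gamma$ is a compact manifold with boundary.
If $\Gamma$ is virtually nilpotent and the boundary family is
invertible, the main theorem of Leichtnam and Piazza
\cite[Theorem 4]{LP} states that
\begin{equation}\label{main}
\Ch_{\langle e\rangle}(\Ind D^+)=
\int_Z\phi\,\widehat A(\nabla^{TZ})\ch(\nabla^{\widehat V})
\ch(\nabla^{can})-\frac12\,\widetilde\eta_{\langle e\rangle}
\end{equation}
in a noncommutative de Rham homology group.

\smallskip
For $\Gamma$ trivial and $T$ a point, this is the formula of \cite{APS}.

\smallskip
For $\Gamma$ trivial, it is the family index formula of Bismut--Cheeger
\cite{BC} and Melrose--Piazza \cite{MP}.

\smallskip
For $T$ a point, it is the formula for Galois coverings conjectured by
Lott \cite{Lo} and proved in \cite{LP1}.

\smallskip
For empty boundary, it is Connes' index theorem in the form given by
Gorokhovsky and Lott \cite{GL}.

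\smallskip
The proof in \cite{LP} extends Melrose's $b$-calculus \cite{Me} to
rapidly decreasing kernels with noncommutative coefficients. It then
runs the homotopy argument of \cite{GL} with the $b$-trace. Boundary
terms have to be computed from indicial families and cancelled, and a
divergence at time zero has to be subtracted. Esfahani Zadeh \cite{Za}
uses these methods for foliations. For Galois coverings, Gorokhovsky,
Moriyoshi and Piazza \cite{GMP} have another proof, based on relative
cyclic cohomology and the $b$-calculus. Wahl \cite{Wa}, following Bunke
\cite{Bu}, avoids the $b$-calculus. Her theorem is about bundles of
$C^*$-modules over a fixed manifold, and it requires an analysis of the
heat semigroup at large times in the interior.

{\it Our aim is to prove \eqref{main} from the wave equation, Duhamel's
formula and the local index theorem.} No result of \cite{LP} is used.
There are three simplifications.
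\begin{itemize}
\item The $b$-calculus is replaced by operators of finite order on
weighted Sobolev spaces. All boundary terms come from one commutator
with a cut-off function.
\item A parametrix $Q$ defines a conditional supertrace $\Str_Q$. The
Jacobi identity shows that the resulting Chern form is closed, with no
boundary terms to cancel.
\item We rescale only $D^-$, and keep $D^+$ fixed. This Chern form is
then smooth down to time zero, where it equals the Chern character of
the index.
\end{itemize}

The connection $\nabla'$ used below, and the plan of deforming it to the
Bismut superconnection, are due to Gorokhovsky and Lott \cite[\S5]{GL},
who build on Nistor \cite{Ni}. Our functional $\Str_Q$ puts their
regularization in the shape of Connes' conditional trace \cite{Co}.
Rescaling half of a superconnection is familiar from \cite{BL}.
Subtracting a cut-off operator on the cylinder is a form of the
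$b$-trace, as in \cite{MoP}. Parametrices glued from the inverse on the
cylinder appear in \cite{APS,HWW}.

One point in the statement needs care. Formula \eqref{main} takes place
in a space of rapidly decreasing forms modulo commutators, so it
presupposes that these forms make up an algebra. This is taken for
granted in \cite{LP}, but it is not automatic (Lemma \ref{temp}). We
assume nothing else about the action on $T$; in particular it need not
be isometric. When the forms are not closed under multiplication, the
homology group in \eqref{main} is undefined and we make no claim. We do
not discuss the variant for other \'etale groupoids in \cite[\S10]{LP}.

Section \ref{data} fixes the data and Section \ref{decay} contains the
estimates. In Section \ref{theorem} we state the theorem and reduce it to
four steps, which are proved in Section \ref{proof}. An appendix
identifies our traces and parametrices with those of \cite{LP}. All
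commutators are graded.

\section{{\bf Equivariant fibrations and noncommutative forms}}\label{data}

\subsection{Geometric data}
Let $\Gamma$ be a finitely generated group with word length $|g|$. It
acts on a closed manifold $T$, and it acts freely, properly and
cocompactly on a manifold with boundary $\wm$. Let $\wm\to T$ be an
equivariant fibration whose fibres $Z$ are even dimensional and
transverse to $\partial\wm$. They define a foliation $\mathcal F$ of
$M=\wm/\Gamma$.

We fix the following invariant data: an exact $b$-metric and a spin
structure along the fibres, a hermitian bundle $\widehat V$ with
connection, and a horizontal distribution. They determine the twisted
spinor bundle $E=E^+\oplus E^-$ and the Dirac family $D=D^++D^-$, where
$D^\pm$ vanishes on $E^\mp$. They also determine the Bismut
superconnection $D+\nabla^u-\frac14c(\tau)$, see \cite[Ch.~10]{BGV}. We
fix real functions $h,\phi\in C_c^\infty(\wm)$, constant in the normal
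direction near the boundary, whose translates satisfy
$\sum_gh_g=\sum_g\phi_g=1$.

Let $x$ be an invariant boundary defining function and put $r=-\log x$.
The interior $X$ of $\wm$ has a cylindrical end. As in \cite{MP,LP}, the
data are smooth up to $x=0$ and of product type at $x=0$. They therefore
induce product data on $X_\infty=\mathbb R\times\partial\wm$, from which
they differ by $O(e^{-r})$ with all derivatives. On $X_\infty$ we have
$E=E_0\oplus E_0$ and $D^+=x\partial_x+D_0$, that is,
\[
D=\gamma\partial_r+\sigma D_0,\qquad
\gamma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
We work on $W=X\sqcup X_\infty$ and use the same letters on both pieces.
The blocks of an operator $a$ on these pieces are written $a_X$ and
$a_\infty$, and are extended by zero to $W$.

\medskip\noindent{\bf Hypothesis A.} {\it For some $\epsilon>0$ we have
$D_0^2\geq\epsilon^2$ on $L^2$ of every boundary fibre.}

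\smallskip\noindent{\bf Hypothesis B.} {\it $\Gamma$ is virtually
nilpotent, and so has polynomial growth.}

\subsection{Noncommutative differential forms}
The space $\Om=\Om_*(T,\mathcal B^\infty_\Gamma)$ consists of the series
$\sum\alpha_{g_0\dots g_l}\,g_0\,dg_1\cdots dg_l$ with coefficients in
$\Omega^*(T)$. For each $l$, every $C^n$ norm of the coefficients is
required to decrease rapidly in $|g_0|+\dots+|g_l|$. Products are
computed from $g\alpha=(g\cdot\alpha)g$ and
$dg\,\alpha=(-1)^{\deg\alpha}(g\cdot\alpha)\,dg$. As explained in the
introduction, we assume with \cite{LP} that $\Om$ is an algebra. This
means that the action is tempered (compare \cite{Sc}):

\begin{lemma}\label{temp}
$\Om$ is closed under multiplication if and only if every $C^n$ norm of
the diffeomorphism $g$ of $T$ grows at most polynomially in $|g|$.
\end{lemma}

\begin{proof}
Sufficiency is the usual estimate for a convolution. If the condition
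fails, then some coordinate $f$ of an embedding of $T$ in a euclidean
space satisfies $\|g_i\cdot f\|_{C^n}\geq i(1+|g_i|)^i$ for some $n$ and
distinct elements $g_i$. Then $a=\sum_i(1+|g_i|)^{-i}g_i$ lies in $\Om$
and $af$ does not.
\end{proof}

The condition holds for a shear of the $2$-torus. It fails for a
hyperbolic M\"obius transformation of the circle.

Let $\Oab$ be the quotient of $\Om$ by the closed span of the
commutators, and let $\widehat H_*(T,\mathcal B^\infty_\Gamma)$ be its
homology. The operator $\cR$ multiplies forms of degree $2p-1$ or $2p$ by
$(2\pi i)^{-p}$.

It is convenient to use the generators $\xi_g=dg\,g^{-1}$. They
supercommute with $\Omega^*(T)$ and satisfy
\[
\xi_e=0,\qquad d\xi_g=\xi_g^2,\qquad g\,\xi_{g'}\,g^{-1}=\xi_{gg'}-\xi_g .
\]
Since the forms $g_0\,dg_1\cdots dg_l$ are universal, the $\xi_g$ with
$g\neq e$ generate a free algebra. Let $\Lambda$ be its rapidly
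decreasing completion and $d_\Lambda$ its differential. The part of $\Om$
where $g_0\cdots g_l=e$ is
$\Omega_e=\Lambda\,\widehat\otimes\,\Omega^*(T)$, and $\Om$ is the
crossed product of $\Omega_e$ by $\Gamma$.

Thus a section of $E$ with coefficients in $\Om$ is just a section with
coefficients in $\Omega_e$, with $\Gamma$ acting diagonally. An operator
is $\Om$-linear when it is $\Omega_e$-linear and commutes with $\Gamma$.
We call such an operator {\it invariant}. The connection of \cite{GL} is
\[
\nabla=\nabla^u+d_\Lambda+\vartheta,\qquad
\vartheta s=\sum_g\xi_g\,h_g\,s\quad(s\text{ a section of }E).
\]
It satisfies $g\nabla g^{-1}=\nabla-\xi_g$. Hence $\nabla^2$ is invariant
and $[\nabla,\cdot\,]$ preserves invariance. We put
$\nabla^{can}=d_{\wm}+d_\Lambda+\vartheta$ and
$\ch(\nabla^{can})=\exp(-(\nabla^{can})^2/2\pi i)$.

\section{{\bf Rapid decay}}\label{decay}

\subsection{Operators with differential form coefficients}
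The fibres of $W$ have uniformly bounded geometry and polynomial volume
growth. The function $\rho=1+\sum_g|g|\,\phi_g^2$ is comparable to
$1+|g|$ on $\supp\phi_g$. The ratio of its values at two points of a
fibre is bounded linearly in their distance, and the same holds for
$\langle r\rangle=(1+r^2)^{1/2}$. For $\mu=(m_1,m_2,m_3)\in\mathbb Z^3$
define, on each fibre,
\[
\|s\|_\mu=\|\langle r\rangle^{m_2}\rho^{m_3}s\|_{H^{m_1}} .
\]
Let $\cS$ be the Fr\'echet space of smooth sections $s$ over $W$ for which
each $\|\nabla^u_{Y_1}\cdots\nabla^u_{Y_n}s\|_\mu$ is bounded on $T$.
Here the $Y_i$ are vector fields on $T$.

A $C^\infty(T)$-linear operator $a$ on $\cS$ has {\it order}
$\nu\in\mathbb Z^3$ if $\|as\|_{\mu-\nu}\leq C_\mu\|s\|_\mu$ for all
$\mu$, uniformly over the fibres. Its {\it derivatives} are $a$ itself
and its iterated commutators with the $\nabla_Y^u$.

\begin{definition}
We say that $a$ belongs to $\cL$, $\cK$, $\cI$ or $\cJ$ if, for every $N$,
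each derivative of $a$ has an order of the following form, where $*$
stands for some integer:
\[
\cL:(*,0,*),\quad \cK:(-N,0,*),\quad \cI:(*,-N,*),\quad \cJ:(-N,-N,*).
\]
\end{definition}

Thus $\cK$ consists of smoothing operators and $\cI$ of operators that
decay along the cylinder. By the Leibniz rule $\cL$ is an algebra, the
other three classes are ideals, and $\cK\cI+\cI\cK\subset\cJ$.

An operator with coefficients is a series
$\sum_{\bg}\xi_{g_1}\cdots\xi_{g_l}\,a_{\bg}$, where the $a_{\bg}$ have
coefficients in $\Omega^*(T)$. It belongs to one of the four classes if,
for every $l$ and $N$, the operators
$(1+|g_1|+\dots+|g_l|)^Na_{\bg}$ satisfy the estimates of that class
uniformly in $\bg$. Each coefficient of a product is a finite sum, so the
preceding remarks still hold.

Operators may also depend, smoothly in the strong sense, on parameters.
We then count parameter derivatives among the derivatives and allow forms
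in the parameters as coefficients. The orders must be independent of the
parameters and the constants locally bounded. Our parameter space will be
$\Pi=(0,\infty)_t\times[0,1]_v$, and we write $\bd=d+d_\Pi$. A family is
{\it moderate} if each constant is bounded by a power of $t+t^{-1}$. It
is {\it negligible} if each constant is $O(t^{-\infty})$ as $t\to\infty$.
Likewise, a form on $\Pi$ with values in $\Oab$ is negligible if all its
derivatives are $O(t^{-\infty})$ in every seminorm.

Invariant fibrewise differential operators, with coefficients bounded in
$C^\infty$ over $\supp\phi$, lie in $\cL$. They lie in $\cI$ if the
coefficients decrease rapidly in $r$. Indeed, a commutator with
$\nabla^u_Y$ over $\supp\phi_g$ is conjugate to the commutator with a
translate of $Y$ over $\supp\phi$, and these translates grow polynomially
by Lemma \ref{temp}. For the same reason,
\begin{equation}\label{partition}
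\{|g|^N\phi_g\}_g\ \text{ and }\ \{|g|^Nh_g\}_g\ \text{ are bounded in
$\cL$ for every $N$.}
\end{equation}
So $\vartheta,\nabla^2\in\cL$, and $[\nabla,\cdot\,]$ preserves the four
classes.

Choose a function $\chi(r)$ equal to $1$ near $+\infty$, supported in the
part of the end where $h$ and $\phi$ do not depend on $r$. We also write
$\chi$ for the operator on $W$ that multiplies by $\chi(r)$ {\it and
exchanges the end of $X$ with the positive end of $X_\infty$}. Its square
is multiplication by $\chi(r)^2$. We call $a$ {\it matched} if
$[\chi,a]\in\cI$. The operators $D^\pm$, $\nabla$ and $c(\tau)$ are
matched, and this property passes to products and commutators.

\subsection{The supertrace}
Suppose that all derivatives of an operator $b$ have all orders. By
Sobolev embedding, $b$ has a smooth and rapidly decreasing kernel. The
fibre integral $\str_0b=\int\str b(z,z)\,dz$ therefore converges in
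$\Omega_e$, and we take its class in $\Oab$. As usual,
\begin{gather*}
\str_0[a,b]=0\quad(a\in\cL),\qquad \str_0(gbg^{-1})=\str_0b,\\
\bd\str_0b=\str_0[d_\Pi+\nabla,b].
\end{gather*}
The last identity is the standard one for $\nabla^u$
\cite[Ch.~9]{BGV}, it is clear for $d_\Pi+d_\Lambda$, and $\vartheta$
contributes nothing by the first. Since $\phi$ has order $(0,0,-N)$ for
all $N$, we may define
\[
\Str j=\str_0(\phi j),\qquad j\in\cJ .
\]
This map sends negligible families to negligible forms. Its ungraded
version is denoted by $\Tr$. From now on the letters $\cL,\cK,\cI,\cJ$
refer to invariant operators. A {\it superconnection} is an operator
$d_\Pi+\nabla+a$ with $a\in\cL$ odd.

\begin{lemma}\label{trace}
Let $j\in\cJ$. Then $\Str[a,j]=0$ for $a\in\cL$, and
$\bd\Str j=\Str[A,j]$ for every superconnection $A$.
\end{lemma}

\begin{proof}
We use Atiyah's argument for the $\Gamma$-trace \cite{At}. Let $B$ be $a$
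or $A$ and put $B_g=[B,\phi_g]$. These operators are the translates of
$B_e$, and their sum is zero. Hence
\[
\str_0(B_ej)=\sum_g\str_0(\phi_gB_ej)=\sum_g\str_0(\phi B_{g^{-1}}j)=0,
\]
where the sums converge by \eqref{partition}. So
$\Str[B,j]=\str_0[B,\phi j]$, and the lemma follows.
\end{proof}

\subsection{Heat operators}
Let $F=\lambda D^2+R$, where $\lambda\geq0$ is a smooth function of the
parameters and $R\in\cL$ has positive form degree. We define $e^{-F}$ by
the Volterra series, which is finite in each degree:
\begin{equation}\label{volterra}
e^{-F}=\sum_n(-1)^n\int_{s_0+\dots+s_n=1,\ s_i\geq0}
e^{-s_0\lambda D^2}R\,e^{-s_1\lambda D^2}\cdots R\,e^{-s_n\lambda D^2}\,ds .
\end{equation}
We shall often use Duhamel's formula
\begin{equation}\label{duhamel}
[b,e^{-F}]=-\int_0^1e^{-sF}\,[b,F]\,e^{-(1-s)F}\,ds .
\end{equation}

\begin{lemma}\label{heat}
{\rm 1)} We have $e^{-sF}\in\cL$, uniformly for $0\leq s\leq1$. If
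$\lambda>0$, then $e^{-sF}\in\cK$, uniformly for $\frac12\leq s\leq1$.

{\rm 2)} Suppose that $R$ is moderate and that $\lambda$ is a polynomial
with values between $t$ and $t^2$. Then these estimates are moderate, and
those in $\cK$ are negligible on $X_\infty$.

{\rm 3)} If $\lambda>0$ and $F$ is matched, then $k=e^{-F}$ satisfies
$k_X-\chi k_\infty\chi\in\cJ$. This family is moderate if {\rm 2)} applies
and $[\chi,F]$ is moderate in $\cI$.
\end{lemma}

\begin{proof}
The wave group $e^{isD}$ is uniformly bounded on each fibrewise Sobolev
space and has unit propagation speed \cite{Che}. Cover the fibres by balls
of unit size. Within distance $|s|+2$ of a given ball, the number of balls
and the ratios of the weights are polynomially bounded in $s$. By Schur's
test, $e^{isD}$ has order $0$, with constants polynomial in $s$. Solutions
of the wave equation depend smoothly on the fibre, so $e^{isD}$ preserves
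the dense subspace $C_c^\infty(W;E)$ of $\cS$. Duhamel's formula for
$[\nabla_Y^u,e^{isD}]$ now shows, by induction on the number of
derivatives, that $e^{isD}$ is a group of polynomial growth on $\cS$.

Following \cite{CGT}, write
$f(D)=(2\pi)^{-1}\int\widehat f(s)e^{isD}ds$. In particular
$e^{-\lambda D^2}$ is a Gaussian average of the wave group. It is
therefore a semigroup on $\cS$, smooth for $\lambda\geq0$, and it has
order $0$ with constants polynomial in $\lambda$.

For a Schwartz function $f$, apply the same formula to the functions
$y^nf(y)$ and use ellipticity. This shows that $f(D)$ has order
$(-N,0,0)$ for all $N$, with constants bounded by Schwartz seminorms of
$f$. For $f(y)=e^{-\lambda y^2}$ these are bounded by powers of
$\lambda+\lambda^{-1}$. On $X_\infty$ we have
$D^2=-\partial_r^2+D_0^2\geq\epsilon^2$. There we may multiply $f$ by a
function that vanishes near $0$ and equals $1$ for $|y|\geq\epsilon$. The
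seminorms then decay exponentially as $\lambda\to\infty$.

By Duhamel's formula, a derivative of a term of \eqref{volterra} is a
finite sum of terms of the same shape, with other operators of finite
order in place of $R$. In each term some $s_i$ is at least $1/(n+1)$. Use
the smoothing estimate for that factor and the order $0$ estimate for the
others. This proves 1) and 2).

For 3), one of the two heat factors in \eqref{duhamel} has time at least
$\frac12$. Hence $[\chi,k]\in\cJ$. Finally,
\[
k_X-\chi k_\infty\chi=(1-\chi^2)k_X+(\chi[\chi,k])_X ,
\]
and $(1-\chi^2)_X\in\cI$.
\end{proof}

\subsection{Parametrices}
A {\it parametrix} is an operator $P\in\cL$ on $X$ from $E^-$ to $E^+$, of
form degree zero, such that $S=1-[D^+,P]$ lies in $\cJ$. We write
$S=S_+\oplus S_-$.

\begin{lemma}\label{param}
The operator $D^+_\infty$ has an inverse in $\cL$, and $D^+_X$ has a
parametrix. Any parametrix, extended to $W$ by this inverse, is matched.
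\end{lemma}

\begin{proof}
Put $G=D^-\int_0^1e^{-tD^2}dt$ and
$G'=D^-_\infty\int_1^\infty e^{-tD_\infty^2}dt$. By Lemma \ref{heat},
$G\in\cL$ and $G'\in\cK$. We have $[D^+,G]=1-e^{-D^2}$ and
$[D^+,G']=e^{-D^2_\infty}$, so $G_\infty+G'$ inverts $D^+_\infty$. For
$P=G_X+\chi G'\chi$ we find, modulo $\cJ$,
\[
1-[D^+,P]\equiv e^{-D_X^2}-\chi e^{-D_\infty^2}\chi\equiv0 .
\]
For any extended parametrix we have
$\chi P\equiv PD^+\chi P\equiv P\chi D^+P\equiv P\chi$ modulo $\cI$.
\end{proof}

We always extend $P$ in this way, so that $S_\infty=0$.

\section{{\bf The higher APS index theorem}}\label{theorem}

\subsection{The Chern character of the index class and the eta invariant}
Fix any parametrix $P$ and put $Q=(1+S_+)P$. Then $Q$ is matched, and
\[
Q^2=0,\qquad [D^-,Q]=0,\qquad [D^+,Q]=1-S^2,\qquad [Q,S^2]=0 .
\]
Over $X$, with $E^+\oplus E^-$ regarded as ungraded, let
\[
U=\begin{pmatrix}S_+\\ D^+\end{pmatrix},\qquad
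U'=\begin{pmatrix}S_+&Q\end{pmatrix},\qquad p=UU',\qquad
p_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Since $U'U=1$, the operator $p$ is an idempotent, and $p-p_0\in\cJ$. The
index class is $\Ind D^+=[p]-[p_0]$, and
\[
\Ch_{\langle e\rangle}(\Ind D^+)=
\cR\Tr\bigl(p\,e^{-(p\nabla p)^2}p-p_0\,e^{-(p_0\nabla p_0)^2}p_0\bigr).
\]
(The minus signs in the exponents are omitted in the definition printed in
\cite{LP}, but are used in the proof there.)

Let $\bA_t=tD+\nabla-c(\tau)/4t$. On $X_\infty$ we have
$\bA_t=t\gamma\partial_r+\bB_t$, where
$\bB_t=t\sigma D_0+\nabla_\partial-\sigma c(\tau_\partial)/4t$ is the
boundary superconnection. Section \ref{decay} applies equally to
$\partial\wm$, with no variable $r$. For a smoothing operator
$a_0+\sigma a_1$ on the boundary, put
$\Str_{Cl(1)}(a_0+\sigma a_1)=\Tr a_1$. Then
\[
\eta(t)=\Str_{Cl(1)}\Bigl(\frac{d\bB_t}{dt}\,e^{-\bB_t^2}\Bigr),\qquad
\widetilde\eta_{\langle e\rangle}=
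\frac2{\sqrt\pi}\,\cR\int_0^\infty\eta(t)\,dt .
\]
The convergence of this integral will come out of the proof.

\subsection{A conditional supertrace}
For $b\in\cL$ we have $b-[Q,D^+b]=S^2b+D^+[Q,b]$. This suggests the
following definition.

\begin{definition}
If $b\in\cL$ and $[Q,b]\in\cJ$, we set
\[
\Str_Qb=\Str\bigl(S^2b+D^+[Q,b]\bigr).
\]
\end{definition}

\begin{lemma}\label{cond}
We have $\Str_Q=\Str$ on $\cJ$. If $b\in\cL$ and $[Q,b]\in\cJ$, then
$\Str[Q,b]=0$.
\end{lemma}

\begin{proof}
The first claim follows from the identity above and Lemma \ref{trace}.
Apply it to $j=[Q,b]$. Since $[Q,j]=0$, we get
$\Str j=\Str(S^2j)=\Str[Q,S^2b]=0$.
\end{proof}

The connection of \cite[\S5]{GL} is $U'\nabla U$ on $E^+$ and $\nabla$ on
$E^-$. When $D^+$ and $Q$ are treated as odd operators, it reads
\[
\nabla'=\nabla+S_+[\nabla,S_+]-Q[\nabla,D^+] .
\]
This formula makes sense on all of $W$, and $\nabla'$ is matched.
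Differentiating $QD^+Q\equiv Q$ gives $[\nabla,Q]\equiv Q[\nabla,D^+]Q$
modulo $\cJ$, with equality on $X_\infty$. Therefore $[\nabla',Q]\in\cJ$,
and it vanishes on $X_\infty$. Now put
\[
\bA'_t=\nabla'+D^++tD^-,\qquad t\geq0 .
\]
The point of this choice is the identity
\begin{equation}\label{key}
[d_\Pi+\bA'_t,\,Q]=1-\Sigma,\qquad
\Sigma=S^2-[\nabla',Q]\in\cJ,\qquad \Sigma_\infty=0 .
\end{equation}

\subsection{Main theorem and strategy of the proof}

\begin{theorem}[Leichtnam--Piazza]\label{thm}
Assume Hypotheses A and B, and that $\Om$ is an algebra. Then the integral
defining $\widetilde\eta_{\langle e\rangle}$ converges in $\Oab$, and the
following hold for every parametrix.

{\rm 1)} The two sides of \eqref{main} are closed and differ by an exact
form. Thus \eqref{main} holds in
$\widehat H_*(T,\mathcal B^\infty_\Gamma)$.

{\rm 2)} Let $\Phi$ be a continuous closed graded trace on $\Om$,
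concentrated at the trivial conjugacy class. There is a current
$\omega_\Phi$ on $M$ such that the higher index
$\Ind_\Phi(D^+)=\langle\Ch_{\langle e\rangle}(\Ind D^+),\Phi\rangle$
satisfies
\[
\Ind_\Phi(D^+)=
\langle\widehat A(T\mathcal F)\ch(\nabla^V),\omega_\Phi\rangle
-\tfrac12\langle\widetilde\eta_{\langle e\rangle},\Phi\rangle ,
\qquad V=\widehat V/\Gamma .
\]
\end{theorem}

The proof uses a single superconnection over $\Pi$, namely
\[
A=d_\Pi+(1-v)\bA_t+v\bA'_t .
\]
It is matched, and $[\chi,A]$ is moderate in $\cI$. Its part of form
degree zero is $((1-v)t+v)D^++tD^-$. So $A^2=\lambda D^2+R$, where
$\lambda=t((1-v)t+v)$ lies between $t$ and $t^2$, and $R$ is moderate. By
Lemma \ref{heat} we may define
\[
k=e^{-A^2},\qquad \Xi=\Str(k_X-\chi k_\infty\chi).
\]
The family $k_\infty$ is negligible in $\cK$, and $[A,k]=0$ by
\eqref{duhamel}.

\smallskip\noindent{\bf Step 1.} We have
$\bd\Xi=-\Str([A,\chi^2]k_\infty)$. In particular $\bd\Xi$ is negligible.

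\smallskip\noindent{\bf Step 2.} On $v=0$ write
$\Xi=\zeta(t)+dt\,\alpha(t)$. Then
\[
\zeta'(t)-d\alpha(t)=-\eta(t)/\sqrt\pi .
\]
As $t\to0$, the form $\alpha(t)$ stays bounded, and $\cR\zeta(t)$ tends to
the integral over $Z$ in \eqref{main}.

\smallskip\noindent{\bf Step 3.} On $v=1$ the form $\Str_Qk$ is defined,
smooth and closed for $t\geq0$. Its value at $t=0$ is
$\cR^{-1}\Ch_{\langle e\rangle}(\Ind D^+)$.

\smallskip\noindent{\bf Step 4.} On $v=1$ the form $\beta=\Xi-\Str_Qk$ is
negligible.

\smallskip\noindent{\bf Conclusion.} For a negligible form $\psi$ put
$I\psi=\int_t^\infty(\iota_{\partial_t}\psi)(t',v)\,dt'$. Cartan's formula
gives $\bd I\psi+I\bd\psi=-\psi$. By Step 1, the form
\[
\widehat\Xi=\Xi+I\bd\Xi
\]
is therefore closed on $\Pi$. By Steps 3 and 4, it equals
$\Str_Qk-\bd I\beta$ on $v=1$. The values of a closed form at two points of
the parameter space differ by an exact element of $\Oab$. So, modulo exact
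forms,
\begin{align*}
\cR^{-1}\Ch_{\langle e\rangle}(\Ind D^+)
&=\Str_Qk|_{t=0}\equiv\Str_Qk|_{t=1}
\equiv\widehat\Xi(1,1)\equiv\widehat\Xi(1,0)\\
&=\zeta(1)-\frac1{\sqrt\pi}\int_1^\infty\eta(t)\,dt .
\end{align*}
The last equality is Step 2, and $\eta$ is negligible because it is a
multiple of a component of $\bd\Xi$. Integrating Step 2 from $t_0$ to $1$
and letting $t_0\to0$ shows that $\int_0^1\eta$ converges, and that
\[
\zeta(1)=\zeta(0^+)-\frac1{\sqrt\pi}\int_0^1\eta(t)\,dt
+d\int_0^1\alpha(t)\,dt .
\]
Substituting and applying $\cR$ proves 1).

For 2), let $q:\wm\to M$ be the covering map, and define
\[
\langle\psi,\omega_\Phi\rangle=
\Phi\Bigl(\int_Z\phi\;q^*\psi\,\ch(\nabla^{can})\Bigr),
\qquad\psi\in\Omega^*(M).
\]
This is a current, because $\phi$ has compact support in $\wm$. The form
$\widehat A(T\mathcal F)\ch(\nabla^V)$ is smooth on $M$, since its $dx/x$
component vanishes at $x=0$. Now apply $\Phi$ to 1). \qed

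\section{{\bf Proof of the main theorem}}\label{proof}

\subsection{Proof of Step 1}
Since $A$ commutes with $k_X$ and with $k_\infty$, Lemma \ref{trace} gives
\begin{align*}
\bd\Xi&=-\Str[A,\chi k_\infty\chi]
=-\Str\bigl([A,\chi]k_\infty\chi+\chi k_\infty[A,\chi]\bigr)\\
&=-\Str\bigl((\chi[A,\chi]+[A,\chi]\chi)k_\infty\bigr)
=-\Str([A,\chi^2]k_\infty).
\end{align*}
To justify the cyclic permutation in the second summand, write $k_\infty$
as the square of $e^{-A_\infty^2/2}\in\cK$ and move one factor at a time.
The result is negligible, because $[A,\chi^2]$ is moderate in $\cI$ and
$k_\infty$ is negligible in $\cK$. \qed

\subsection{Proof of Step 2}
Let $v=0$ and put $B=dt\,\partial_t+\bB_t$. Since $\gamma$ anticommutes
with $B$, we have
$A_\infty^2=-t^2\partial_r^2+B^2+dt\,\gamma\partial_r$, and the three
summands commute. Thus
\[
k_\infty=(1-dt\,\gamma\partial_r)\,e^{t^2\partial_r^2}\,e^{-B^2}.
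\]
The kernel of $\partial_re^{t^2\partial_r^2}$ vanishes on the diagonal. So
at a point $z=(r,y)$,
\begin{equation}\label{diag}
k_\infty(z,z)=\frac1{2t\sqrt\pi}\,e^{-B^2}(y,y).
\end{equation}
On $X_\infty$ we have $[A,\chi^2]=t\gamma\,(\chi^2)'$, and
$\int(\chi^2)'dr=1$. Step 1 becomes
\[
\bd\Xi=-\frac1{2\sqrt\pi}\Str_{\partial\wm}\bigl(\gamma\,e^{-B^2}\bigr).
\]
Now $B^2=\bB_t^2+dt\,\dot\bB_t$, and $\gamma$ commutes with $\bB_t^2$ and
anticommutes with $dt$. Hence the coefficient of $dt$ in the last
supertrace is $\Str(\gamma\dot\bB_te^{-\bB_t^2})$. This equals $2\eta(t)$,
because $\gamma\sigma$ is the grading operator. The coefficient of $dt$ in
$\bd\Xi$ is $\zeta'-d\alpha$, so the first claim follows.

For the limit $t\to0$ we use the local index theorem, in the following
pointwise form.

\begin{theorem}[{Bismut, see \cite[Ch.~10]{BGV}; Gorokhovsky--Lott
\cite[Theorem 2]{GL}}]\label{local}
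As $t\to0$, the density $\cR\str e^{-\bA_t^2}(z,z)\,dz$ has an asymptotic
expansion $\sum_{n\geq0}t^nf_n(z)$. The $f_n(z)$ are universal expressions
in the jets of the data at $z$, and $f_0$ is the component of top vertical
degree of
$\widehat A(\nabla^{TZ})\ch(\nabla^{\widehat V})\ch(\nabla^{can})$.
\end{theorem}

In \cite{GL} the result is stated after integration over $Z$, but its proof
by Getzler rescaling is pointwise. The term $d_\Lambda+\vartheta$ enters
Bismut's Lichnerowicz formula just as a twisting connection does.

The theorem holds on $W$, uniformly and with all derivatives on
$\supp\phi$. To see this, cut off the Gaussian averages in the proof of
Lemma \ref{heat} to a small interval $|s|\leq\delta$. This changes each
term of \eqref{volterra} by $O(t^\infty)$ in $\cK$. Up to this error, the
density at $z$ depends only on the data in a small ball around $z$. Over
$\supp\phi$ these data are bounded in $C^\infty$, so the usual heat kernel
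construction \cite[Ch.~2]{BGV} applies uniformly.

The $dt$ component of $\str k(z,z)$ also has an expansion without negative
powers of $t$, by the device of \cite[\S10.5]{BGV}. Add a variable $w$ near
$1$ to the base and multiply the vertical metric by $w^{-2}$. The curvature
of the new superconnection at time $t$ is the pull-back of $A^2$ under
$w\mapsto tw$. At $w=1$, the $dw$ component of its density is therefore $t$
times the $dt$ component in question. The characteristic forms have no $dw$
component, so by Theorem \ref{local} this product has an expansion in
strictly positive powers of $t$.

It remains to integrate these expansions along the end. By \eqref{diag},
$k_\infty(z,z)$ has the form $a_0+\sigma a_1$, so its supertrace is zero.
This has two consequences. First, the coefficients of the expansion vanish
on $X_\infty$, and so they are $O(e^{-r})$ on $X$. Second, $\str k_X(z,z)$
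is the density of the moderate family $k_X-\chi k_\infty\chi\in\cJ$. In any
fixed seminorm, the remainder after $n$ terms is thus both $O(t^n)$ and
$O(t^{-N}\langle r\rangle^{-4})$, with $N$ independent of $n$. Taking the
geometric mean, it is $O(t^{(n-N)/2}\langle r\rangle^{-2})$. For large $n$
we may therefore integrate term by term. This gives the limit of $\zeta$
and the bound on $\alpha$. \qed

\subsection{Proof of Step 3}
Let $v=1$, so that $A=dt\,\partial_t+\bA'_t$ is defined for $t\geq0$. By
\eqref{key},
\begin{equation}\label{comm}
[Q,A^2]=[[Q,A],A]=[A,\Sigma]\in\cJ .
\end{equation}
Formula \eqref{duhamel} and part 1) of Lemma \ref{heat} give
$[Q,k]\in\cJ$, smoothly down to $t=0$. So $\Str_Qk$ is defined and smooth
for $t\geq0$.

Put $C=[A,D^+]\in\cL$. The Jacobi identity and \eqref{key} give
\[
[Q,C]=[A,S^2]+[D^+,\Sigma],\qquad [A,[Q,k]]=-[\Sigma,k].
\]
Using Lemma \ref{trace} and the fact that $\Sigma\in\cJ$, we obtain
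\begin{align*}
\bd\Str_Qk&=\Str\bigl([A,S^2]k+C[Q,k]+D^+[\Sigma,k]\bigr)\\
&=\Str\bigl([A,S^2]k+C[Q,k]+[D^+,\Sigma]k\bigr)=\Str[Q,Ck] .
\end{align*}
This is zero by Lemma \ref{cond}.

At $t=0$ the superconnection $\nabla'+D^+$ is triangular. The diagonal
blocks of $k$ on $X$ are therefore $k_+=e^{-(U'\nabla U)^2}$ and
$k_-=e^{-\nabla^2}|_{E^-}$. Writing out the definition of $\Str_Q$, we get
\begin{align*}
\Str_Qk|_{t=0}&=\Tr(S_+k_+S_+)+\Tr(D^+k_+Q-k_-)\\
&=\Tr\bigl(Uk_+U'-p_0\,e^{-(p_0\nabla p_0)^2}p_0\bigr).
\end{align*}
Since $U'U=1$, we have $Uk_+U'=p\,e^{-(p\nabla p)^2}p$. \qed

\subsection{Proof of Step 4}
Let $v=1$. Since $\Sigma_\infty=0$, formulas \eqref{comm} and
\eqref{duhamel} give $[Q,k_\infty]=0$. In particular
$\Str_Qk=\Str_Qk_X$. By Lemma \ref{cond},
$\Xi=\Str_Q(k_X-\chi k_\infty\chi)$. Hence
\begin{align*}
\beta&=-\Str_Q(\chi k_\infty\chi)\\
&=-\Str\bigl(S^2\chi k_\infty\chi+D^+[Q,\chi]k_\infty\chi
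+D^+\chi k_\infty[Q,\chi]\bigr).
\end{align*}
Each summand contains a fixed element of $\cI$ and the factor $k_\infty$,
which is negligible in $\cK$. So $\beta$ is negligible. This completes the
proof of Theorem \ref{thm}. \qed

\section{{\bf Appendix: comparison with the $b$-calculus}}

Nothing in this appendix was used above. It only checks that Theorem
\ref{thm} concerns the same objects as \cite{LP}.

\smallskip\noindent{\it Traces.} In \cite{LP} an invariant operator is
written $\sum dg_1\cdots dg_l\otimes K_{\bg}$. Put
$g_0=(g_1\cdots g_l)^{-1}$. Then $dg_1\cdots dg_l\,g_0\in\Lambda$, and the
coefficient of this element is $g_0^{-1}K_{\bg}$, with kernel
$K_{\bg}(zg_0^{-1},z')$. So $\Str$ is the supertrace
$\mathrm{STR}_{\langle e\rangle}$ of that paper, and the two definitions of
$\widetilde\eta_{\langle e\rangle}$ agree.

\smallskip\noindent{\it Parametrices.} Let $P$ be a parametrix in the
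rapidly decreasing $b$-calculus with bounds. In the coordinate $r$, its
kernel is uniformly pseudodifferential near the diagonal. Away from the
diagonal it is smooth and $O(e^{-\delta|r-r'|})$. The kernel of the
remainder $S$ is smooth and $O(e^{-\delta(r+r')})$. These bounds hold with
all derivatives, and for $\phi P\phi_g$ and $\phi S\phi_g$ they carry an
additional factor $O(|g|^{-\infty})$.

By Schur's test, these pieces satisfy the estimates of $\cL$ and $\cJ$
respectively, with constants that decrease rapidly in $g$. By Lemma
\ref{temp}, conjugation by $g'$ costs a power of $|g'|$ in each derivative,
and this is absorbed by the weight $\rho$. Summing the pieces
$\phi_{g'}P\phi_{g'g}$ gives $P\in\cL$, and in the same way $S\in\cJ$.
Theorem \ref{thm} therefore applies to the idempotent used in \cite{LP}.

\end{document}
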